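\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rk}{Remark}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{df}{Definition}[section]

\begin{document}

\title{Continuity and solvability of Schr\"odinger's functional equation with a nonnegative kernel
\thanks{2020 Mathematics Subject Classification: Primary 49Q22; Secondary 60B10, 45G15}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the solution to Schr\"odinger's functional equation is continuous in the kernel and the marginals, in the weak topology, on arbitrary separable metric spaces.
The kernel may vanish, may be unbounded and may be discontinuous on a null set, and no moment or entropy condition is imposed.
The proof rests on a stability inequality which holds for every kernel and whose constant has the optimal order.
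We also give a necessary and sufficient condition for the equation to be solvable.
As an application, we determine exactly when Sinkhorn's algorithm converges in total variation, and show that it converges in relative entropy whenever the entropy minimization problem has a finite value.
\end{abstract}

\section{Introduction}

E. Schr\"odinger \cite{S} asked how a cloud of independent particles most probably moves between two observed distributions.
His question leads to a pair of equations for two unknown measures.
The same equations describe entropic optimal transport and, on finite sets, the scaling of a matrix to given row and column sums (see \cite{N} and the references therein).

We first fix the setting.
Let $S_1,S_2$ be measurable spaces.
A kernel is a measurable function $q:S_1\times S_2\to[0,\infty)$.
Given probability measures $\mu_i$ on $S_i$, Schr\"odinger's functional equation asks for $\sigma$-finite measures $\nu_i$ on $S_i$ such that
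\begin{equation}\label{SE}
\begin{cases}
\displaystyle\mu_1(dx)=\nu_1(dx)\int_{S_2}q(x,y)\nu_2(dy),\\[3mm]
\displaystyle\mu_2(dy)=\nu_2(dy)\int_{S_1}q(x,y)\nu_1(dx).
\end{cases}
\end{equation}
For such a pair, put
\begin{equation}\label{mu}
\mu(dxdy):=\nu_1(dx)q(x,y)\nu_2(dy),
\end{equation}
\begin{equation}\label{u}
u_i(x_i):=\log\int_{S_j}q(x_1,x_2)\nu_j(dx_j),\quad \{i,j\}=\{1,2\}.
\end{equation}
Since $\mu_i=e^{u_i}\nu_i$, the potential $u_i$ is finite $\mu_i$-a.e., and
\begin{equation}\label{dens}
\mu(dxdy)=q(x,y)e^{-u_1(x)-u_2(y)}\mu_1(dx)\mu_2(dy).
\end{equation}
Let $\Pi(\mu_1,\mu_2)$ be the set of probability measures on $S_1\times S_2$ with marginals $\mu_1,\mu_2$.
Let ${\cal E}(q)$ be the set of all finite measures of the form (\ref{mu}) with $\sigma$-finite $\nu_1,\nu_2$.
We write $\|\cdot\|$ for the total variation norm, that is, the $L^1$-norm of a density, and set
$$D(\mu,q):=\inf\{\|\mu-m\|: m\in{\cal E}(q)\}.$$

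\begin{df}
A measure $\mu\in\Pi(\mu_1,\mu_2)$ is called a solution for $(q,\mu_1,\mu_2)$ if $\mu\in{\cal E}(q)$, and a generalized solution if $D(\mu,q)=0$.
\end{df}

Thus solutions are the measures (\ref{mu}) obtained from (\ref{SE}).
The second notion is needed only when $q$ has zeros.
For instance, for $q(x,y)=I_{\{x\le y\}}$ and uniform marginals on $\{1,2\}$, the uniform distribution on the diagonal is a generalized solution, and there is no solution.

Equation (\ref{SE}) is known to be solvable for positive continuous kernels (see \cite{B,Fo,GNB,J}).
For measurable kernels it has been solved under finite entropy or other integral conditions (see \cite{BLN,Cs,FG,L,RT}).
For matrices, solvability depends only on the marginals and on the position of the zeros (see \cite{BrL,SK}).

Mikami \cite[Theorem 2.1]{M} proved that $\mu$ is weakly continuous in $(q,\mu_1,\mu_2)$ for positive continuous kernels on a complete $\sigma$-compact metric space.
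He also obtained the convergence of truncated versions of $u_1+u_2$.
Ghosal, Nutz and Bernton \cite{GNB} proved weak continuity on Polish spaces on which Lebesgue's differentiation theorem holds.
Nutz and Wiesel \cite{NW} treated all Polish spaces and proved the convergence of the potentials, assuming finite entropy and a uniform $L^1$-bound on the potentials.
In these three papers the limit kernel is positive and continuous.

Quantitative results are available under stronger hypotheses.
For $q=e^{-c/\varepsilon}$ with a Lipschitz cost $c$ on a compact space, $\mu$ is Lipschitz in the marginals for the $1$-Wasserstein distance, with a constant exponential in $1/\varepsilon$ \cite{DDD}.
H\"older estimates are given in \cite{DLP,EN}.
For quadratic or semiconcave costs, there are bounds with polynomial constants which involve the $2$-Wasserstein distance \cite{CCGT,DNP}.

In this paper we prove weak continuity without positivity, and without the above conditions on the space, the entropy and the potentials (see Theorem \ref{T1} and Corollary \ref{C1}).
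We obtain the $L^1$-convergence of the densities, and for positive kernels the convergence of the untruncated potentials.
Apart from the existence of the generalized solutions and the a.e.\ convergence of the kernels, we assume only a local uniform integrability.
For positive kernels this is also necessary for the convergence of the densities.

The main tool is an inequality in total variation which involves no hypothesis on $q$ (see Theorem \ref{T2}).
It also gives Lipschitz continuity in the weak topology with a constant of optimal order, which is polynomial in $1/\varepsilon$ in the situation above on bounded subsets of $\mathbb{R}^d$ (see Corollary \ref{C2}).
In Theorem \ref{T3} we characterize the data for which a solution, or a generalized solution, exists.

We next describe the application.
Suppose that $q$ is a probability density with respect to $\mu_1\times\mu_2$.
For a function $r$ on $S_1\times S_2$, put
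$$T_1r(x):=\int r(x,y)\mu_2(dy),\quad T_2r(y):=\int r(x,y)\mu_1(dx).$$
If $T_1q,T_2q>0$ a.e., then Sinkhorn's algorithm, or the iterative proportional fitting procedure, is
\begin{equation}\label{sink}
r_0:=q,\quad \rho_n:=T_{i(n)}r_n,\quad r_{n+1}:=r_n/\rho_n,\quad n\ge0,
\end{equation}
where $i(n)=1$ for even $n$ and $i(n)=2$ for odd $n$.
The procedure for densities goes back to Ireland and Kullback \cite{IK}.
It has been conjectured to converge in general to the minimizer of the relative entropy (see \cite{R}).
This was proved under additional conditions in \cite{GN,NW,R}.
For example, \cite{NW} assumes that $-\log q$ is continuous and has an exponential moment.
Theorem \ref{T4} proves the conjecture for (\ref{sink}) and gives the exact condition for convergence in $L^1$.

Several of our steps adapt known ideas.
Testing against a monotone function of the potentials is related to the truncation arguments for (\ref{SE}) (see \cite{N}) and to threshold cuts for electrical flows \cite{KM}.
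The use of couplings to compare different marginals is close to the shadow construction of \cite{EN}.
Bounds on the density by a covering number appear in \cite{St}.
The block decomposition in Theorem \ref{T3} follows the ideas of \cite{BL}.
The telescoping sum in Lemma \ref{L3} is standard (see \cite{Cs,R}), and the choice of a subsequence in the proof of Theorem \ref{T4} (ii) is modeled on \cite{BD}.

Section 2 contains the statements, section 3 the lemmas, and section 4 the proofs of the main results.

\section{Main result}

We begin with the assumptions for the continuity theorem.
Here $q_n,q$ are kernels and $\mu_{i,n},\mu_i$ are probability measures on $S_i$.

\medskip\noindent
(A1) $S_1,S_2$ are separable metric spaces, and $\mu_{i,n}\to\mu_i$ weakly for $i=1,2$.

\medskip\noindent
(A2) For $\mu_1\times\mu_2$-a.e.\ $(x,y)$, we have $q_n(x_n,y_n)\to q(x,y)$ whenever $x_n\to x$ and $y_n\to y$.

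\medskip\noindent
(A3) For every $\eta>0$ there are Borel sets $A_{i,n}\subset S_i$ such that $\mu_{i,n}(A_{i,n})\ge1-\eta$ for large $n$ and
$$\lim_{\Lambda\to\infty}\limsup_{n\to\infty}\int_{A_{1,n}\times A_{2,n}}(q_n-\Lambda)^+d\mu_{1,n}d\mu_{2,n}=0.$$

Under (A1), Skorokhod's theorem \cite[Theorem 6.7]{Bi} gives random variables $X_{i,n},X_i$ on a probability space $(\Omega_i,P_i)$, with laws $\mu_{i,n},\mu_i$, such that $X_{i,n}\to X_i$ a.s.
We fix any such choice and denote by $E$ the expectation under $P:=P_1\times P_2$.
A generalized solution always has a density with respect to the product of its marginals (see Lemma \ref{L1}).

\begin{thm}\label{T1}
Suppose that (A1) and (A2) hold.
Let $\mu^{(n)}=p_n\,\mu_{1,n}\times\mu_{2,n}$ and $\mu=p\,\mu_1\times\mu_2$ be generalized solutions for $(q_n,\mu_{1,n},\mu_{2,n})$ and $(q,\mu_1,\mu_2)$, respectively.

\noindent
(i) If (A3) holds, then
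\begin{equation}\label{L1conv}
\lim_{n\to\infty}E|p_n(X_{1,n},X_{2,n})-p(X_1,X_2)|=0.
\end{equation}
In particular, $\mu^{(n)}\to\mu$ weakly.

\noindent
(ii) Suppose that $q>0$, $\mu_1\times\mu_2$-a.e., and that $\mu^{(n)},\mu$ are solutions with potentials $u_{i,n},u_i$.
Then (\ref{L1conv}) is equivalent to (A3).
If it holds, then there are constants $c_n$ such that, in probability,
\begin{equation}\label{pot}
u_{1,n}(X_{1,n})-c_n\to u_1(X_1),\quad u_{2,n}(X_{2,n})+c_n\to u_2(X_2).
\end{equation}
\end{thm}

The next three theorems hold on arbitrary measurable spaces.
The positive part of a signed measure $m$ is denoted by $m^+$.

\begin{thm}\label{T2}
Let $\mu'$ be a generalized solution for $(q,\mu_1',\mu_2')$ and let $\mu\in\Pi(\mu_1,\mu_2)$.
Then, for every integer $M\ge1$ and every measure $\lambda$ on $S_1$ with $\lambda(S_1)\le M$,
\begin{equation}\label{stab}
\|\mu-\mu'\|\le16M\sum_{i=1}^2\|\mu_i-\mu_i'\|+49M\,D(\mu,q)+8\|(\mu-\lambda\times\mu_2)^+\|.
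\end{equation}
\end{thm}

\begin{rk}\label{R1}
If $\mu=p\,\mu_1\times\mu_2$ and $\lambda=M\mu_1$, then the last term equals $8\int(p-M)^+d\mu_1d\mu_2$, which tends to $0$ as $M\to\infty$.
Hence, for every kernel, the generalized solution is unique and is continuous in the marginals in total variation.
If $p\le M$, then the last term vanishes.
The estimate is then two-sided, because $\|\mu_i-\mu_i'\|$ and $D(\mu,q)$ are at most $\|\mu-\mu'\|$.
\end{rk}

We turn to existence. Put $R:=q\,\mu_1\times\mu_2$.

\medskip\noindent
(B1) For every $\eta>0$ there are sets $A_i\subset S_i$ such that $\mu_i(A_i)\ge1-\eta$ and $R(A_1\times A_2)<\infty$.

\medskip\noindent
(B2) Some $\pi\in\Pi(\mu_1,\mu_2)$ is absolutely continuous with respect to $R$.

\medskip\noindent
(B2)' Some $\pi\in\Pi(\mu_1,\mu_2)$ has the same null sets as $R$.

\begin{thm}\label{T3}
(i) A generalized solution $\mu$ for $(q,\mu_1,\mu_2)$ exists if and only if (B1) and (B2) hold.
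In this case every $\pi$ as in (B2) satisfies $\pi\ll\mu$.
Moreover, there are positive measurable functions $a,b$ and at most countable families of disjoint measurable sets $A_k\subset S_1$ and $B_k\subset S_2$ such that
\begin{equation}\label{block}
\mu(dxdy)=a(x)b(y)\sum_kI_{A_k\times B_k}(x,y)R(dxdy).
\end{equation}
(ii) Equation (\ref{SE}) is solvable if and only if (B1) and (B2)' hold.
In particular, if $q>0$, $\mu_1\times\mu_2$-a.e., then it is solvable if and only if (B1) holds.
\end{thm}

For probability measures $m,m'$, let $H(m|m'):=\int\log(dm/dm')dm$ if $m\ll m'$, and $H(m|m'):=\infty$ otherwise.

\begin{thm}\label{T4}
Suppose that $R$ is a probability measure and that $T_1q,T_2q>0$ a.e.

\noindent
(i) The sequence $\{r_n\}$ in (\ref{sink}) converges in $L^1(\mu_1\times\mu_2)$ if and only if (B2) holds.
The limit is the density of the generalized solution $\mu$.

\noindent
(ii) If $H(\pi|R)<\infty$ for some $\pi\in\Pi(\mu_1,\mu_2)$, then $\mu$ minimizes $H(\cdot|R)$ on $\Pi(\mu_1,\mu_2)$, and
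$$\lim_{n\to\infty}H(\mu\,|\,r_n\,\mu_1\times\mu_2)=0.$$
\end{thm}

For locally bounded kernels, Theorems \ref{T1} and \ref{T3} take the following form.

\begin{co}\label{C1}
Let $S_1,S_2$ be Polish spaces and let $\mu_{i,n}\to\mu_i$ weakly.
Suppose that $q$ is bounded on compact sets and is continuous at $\mu_1\times\mu_2$-a.e.\ point, that $q_n\to q$ uniformly on compact sets, and that (B2) holds.
Then there is a unique generalized solution $\mu$ for $(q,\mu_1,\mu_2)$.
Any generalized solutions $\mu^{(n)}$ for $(q_n,\mu_{1,n},\mu_{2,n})$ converge weakly to $\mu$, and (\ref{L1conv}) holds.
\end{co}

\begin{rk}
A complete $\sigma$-compact metric space is Polish, and (B2) is automatic when $q>0$.
Hence Corollary \ref{C1} contains the weak convergence in \cite[Theorem 2.1]{M}.
The other assertions of that theorem follow from it, since $\nu_{1,n}\times\nu_{2,n}=q_n^{-1}\mu^{(n)}$ there.
\end{rk}

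\begin{rk}
(i) Weak convergence can fail without (A3).
Take uniform marginals on a circle, $q=1$ and $q_n=1+n^2I_{\{d(x,y)<1/n\}}$.
Then (A2) holds, but $p_n$ is a constant multiple of $q_n$, so that $\mu^{(n)}$ concentrates on the diagonal.

\noindent
(ii) Without (B2), the solutions need not converge even for a fixed continuous kernel on a compact space.
On $S_1=S_2=[0,1]\times\{0,1\}$, take
$$q((\xi,j),(\xi',k)):=\xi\{2+(-1)^{j+k}\sin(1/\xi)\},$$
with value $0$ at $\xi=0$.
Let $\mu_{i,n}$ be uniform on $\{\xi_n\}\times\{0,1\}$, where $\xi_n\downarrow0$.
Then $\mu^{(n)}(j=k)=\{2+\sin(1/\xi_n)\}/4$.

\noindent
(iii) Some continuity of $q$ is needed as well (see \cite{GNB}).
\end{rk}

Finally we give a quantitative result in the weak topology.
For $L>0$ and probability measures $m,m'$ on a Polish metric space with metric $d$, put
$$W(m,m'):=\inf\biggl\{\int\min\{1,Ld(z,z')\}\pi(dzdz')\biggm|\pi\in\Pi(m,m')\biggr\}.$$
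This distance metrizes weak convergence.
On $S_1\times S_2$ we use the sum of the two metrics.

\begin{co}\label{C2}
Let $S_1,S_2$ be Polish metric spaces, and suppose that $q>0$ and that $\log q$ is $L$-Lipschitz.
Let $\mu,\mu'$ be the solutions for $(q,\mu_1,\mu_2)$ and $(q,\mu_1',\mu_2')$.
If $K\subset S_2$ is a union of $N\ge1$ closed balls of radius $1/L$, then
\begin{align}
\|\mu-\mu'\|&\le128N\sum_{i=1}^2\|\mu_i-\mu_i'\|+8\mu_2(K^c),\label{lipTV}\\
W(\mu,\mu')&\le800N\sum_{i=1}^2W(\mu_i,\mu_i')+4\mu_2(K^c).\label{lipW}
\end{align}
\end{co}

Suppose that $q=e^{-c/\varepsilon}$, where $c$ is Lipschitz and $S_1,S_2$ are compact subsets of $\mathbb{R}^d$.
Then we can take $K=S_2$ and $N=O(\varepsilon^{-d})$.
By (\ref{lipW}), the Lipschitz constant for the $1$-Wasserstein distance is $O(\varepsilon^{-d-1})$ as $\varepsilon\to0$, uniformly over all marginals.

\begin{rk}
The factor $M$ in front of the sum in (\ref{stab}) and the factor $N$ in (\ref{lipTV})--(\ref{lipW}) have the optimal order.
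Let $S_1=\{1,\dots,N\}$, $S_2=\{1,\dots,N+1\}$, and let $q$ be the indicator of $\{y-x\in\{0,1\}\}$.
For $|\tau|<1$, let $\mu^\tau$ give mass $(1+\tau)/(2N)$ to each $(x,x)$ and $(1-\tau)/(2N)$ to each $(x,x+1)$.
Then $\mu^\tau\in{\cal E}(q)$, with $\nu_2(\{y\})=\{(1-\tau)/(1+\tau)\}^y$.
The density of $\mu^0$ with respect to the product of its marginals is at most $N$, and
$$\|\mu^\tau-\mu^0\|=|\tau|,\quad\sum_{i=1}^2\|\mu_i^\tau-\mu_i^0\|=|\tau|/N.$$
For Corollary \ref{C2}, put distinct points at distance $\Lambda\ge1$, and take $L=1$ and the kernel $\max\{q,e^{-\Lambda}\}$.
Then $W$ is half the total variation distance, and $N+1$ balls cover $S_2$.
By Corollary \ref{C1}, the solutions with the above marginals tend to $\mu^\tau$ and $\mu^0$ as $\Lambda\to\infty$.
\end{rk}

\section{Lemmas}

Throughout, $abq$ stands for the function $a(x)b(y)q(x,y)$.

\subsection{Lemmas for the proof of Theorems \ref{T1} and \ref{T2}}

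\begin{lm}\label{L1}
Let $\mu$ be a generalized solution for $(q,\mu_1,\mu_2)$.
Then $\mu$ has a density $p$ with respect to $\mu_1\times\mu_2$.
For every $\eta>0$ there are bounded measurable $a,b\ge0$ such that $\int|p-abq|d\mu_1d\mu_2<\eta$.
\end{lm}
(Proof)
Take $m=q\,\nu_1\times\nu_2\in{\cal E}(q)$ with $\|\mu-m\|<\eta$.
By the Lebesgue decomposition, there are sets $A_i$ with $\mu_i(A_i)=1$ on which $\nu_i\ll\mu_i$.
Since $\mu(A_1\times A_2)=1$, restricting $m$ to $A_1\times A_2$ does not increase its distance from $\mu$.
The restriction has the form $abq\,\mu_1\times\mu_2$.
By monotone convergence, we can replace $a,b$ by $\min\{a,k\},\min\{b,k\}$ for a large $k$.
As $\eta$ is arbitrary, $\mu\ll\mu_1\times\mu_2$. $\Box$

\medskip
The following lemma is the basic estimate of this paper.
We sort the points of $S_1$ and $S_2$ into $O(M)$ cells according to the ratio of the two scalings.
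The change of mass between different cells is controlled by the marginals, and it in turn controls the change inside a cell.

\begin{lm}\label{L2}
Let $m,m'\in{\cal E}(q)$ have marginals $m_i,m_i'$, and put $\delta:=\sum_{i=1}^2\|m_i-m_i'\|$.
Then, for $M$ and $\lambda$ as in Theorem \ref{T2},
$$\|m-m'\|\le16M\delta+8\|(m-\lambda\times m_2)^+\|.$$
\end{lm}
(Proof)
Choose probability measures $Q_i$ on $S_i$ such that $m$ and $m'$ have densities $p=abq$ and $p'=a'b'q$ with respect to $Q_1\times Q_2$, and such that $\lambda=\ell Q_1$.
Here $a,b,a',b',\ell$ are finite and nonnegative.
Define functions with values in $[0,\infty]$ by
$$s(x):=a'(x)/a(x),\quad t(y):=b(y)/b'(y),$$
where $0/0:=1$. Then
\begin{equation}\label{sign}
p'>p\ \Longrightarrow\ s(x)>t(y),\qquad p'<p\ \Longrightarrow\ s(x)<t(y).
\end{equation}

Put $N:=4M$, $\tau_N:=\infty$ and
$$\tau_k:=\inf\{\tau\ge0:\lambda(s\le\tau)\ge k/4\},\quad 1\le k<N,$$
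where $\inf\emptyset:=\infty$.
Each connected component $I$ of $[0,\infty]\setminus\{\tau_1,\dots,\tau_N\}$ satisfies
\begin{equation}\label{cell}
\lambda(s\in I)\le1/4.
\end{equation}
We call these components and the points $\tau_k$ cells.
There are at most $2N$ cells.
Hence there is a nondecreasing function $c$ on $[0,\infty]$, with $|c|\le N-1/2$, which is constant on each cell and increases by $1$ from one cell to the next.
Let $F$ be the set of $(x,y)$ for which $s(x)$ and $t(y)$ lie in different cells.
By (\ref{sign}),
\begin{equation}\label{far}
\int_F|p'-p|dQ_1dQ_2\le\int\{c(s(x))-c(t(y))\}(p'-p)dQ_1dQ_2\le(N-1/2)\delta.
\end{equation}

Fix $y$ for which $p(\cdot,y)$ and $p'(\cdot,y)$ are integrable, and let $F^y$ be the section of $F$.
Put
$$g:=\int p\,dQ_1,\quad g':=\int p'dQ_1,\quad \Delta^\pm:=\int(p'-p)^\pm dQ_1,$$
$$f:=\int_{F^y}|p'-p|dQ_1,\quad e:=\int(p-\ell g)^+dQ_1.$$
We claim that
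\begin{equation}\label{claim}
\min\{\Delta^+,\Delta^-\}\le2f+4e.
\end{equation}
If $g\le4e$, this follows from $\Delta^-\le g$.
If $t(y)$ is one of the $\tau_k$, then $p=p'$ outside $F^y$ by (\ref{sign}), and $\Delta^\pm\le f$.

It remains to consider the case where $g>4e$ and $t=t(y)$ lies in a component $I$.
Then $b(y)>0$ and $t<\infty$, so that $b'(y)>0$ and $t>0$.
We have $p'-p=(s/t-1)p$ where $s<\infty$, and $p=0$ where $s=\infty$.
Put $G:=\{x:s(x)\in I\}$, the complement of $F^y$.
By (\ref{cell}),
\begin{equation}\label{half}
\int_Gp\,dQ_1\le\frac g4+e\le\frac g2\le\int_{F^y}p\,dQ_1.
\end{equation}
In particular $I\ne[0,\infty)$.
Let $\alpha$ be the distance from $t$ to $[0,\infty)\setminus I$.
On $F^y$ we have $|p'-p|\ge(\alpha/t)p$.
Hence, by (\ref{half}),
$$\frac\alpha t\int_Gp\,dQ_1\le f.$$
Since $I$ is an interval, it is contained in $(-\infty,t+\alpha]$ or in $[t-\alpha,\infty)$.
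Therefore one of the two functions $(p'-p)^\pm$ is at most $(\alpha/t)p$ on $G$.
The corresponding $\Delta^\pm$ is at most $2f$, and (\ref{claim}) is proved.

From (\ref{claim}),
$$\int|p'-p|dQ_1=2\min\{\Delta^+,\Delta^-\}+|g'-g|\le4f+8e+|g'-g|.$$
We integrate this in $y$.
The integral of $e$ is $\|(m-\lambda\times m_2)^+\|$.
By (\ref{far}), the other two terms contribute at most $(4N-2)\delta+\delta\le16M\delta$. $\Box$

\subsection{Lemmas for the proof of Theorems \ref{T3} and \ref{T4}}

In this subsection, an integral in which no measure is indicated is taken with respect to $\mu_1\times\mu_2$.
We assume that $\int q=1$ and that (B2) holds, and we let $p_0$ be the density of a measure $\pi$ as in (B2).
Thus $T_ip_0=1$, and $p_0=0$ a.e.\ on $\{q=0\}$.

It follows that $T_iq>0$ a.e.
By induction, each $r_n$ in (\ref{sink}) is a probability density, and $0<\rho_n<\infty$ a.e.
After a change of the $\rho_n$ on null sets, we can write
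\begin{equation}\label{zn}
r_n=e^{z_n}q,\quad z_n(x,y)=-\sum_{k<n}\log\rho_k=s_n(x)-t_n(y),
\end{equation}
with real-valued $s_n,t_n$. Put
$$\delta(r):=\sum_{i=1}^2\int|T_ir-1|,\qquad h(\rho):=\rho-1-\log\rho\ge0.$$
We have $2h(\rho)\ge(1-\rho)^2$ for $\rho\le1$ and $2h(\rho)\ge(\log\rho)^2$ for $\rho\ge1$.
Since $|\rho-1|$ and $|\log\rho|$ differ by $h(\rho)$,
\begin{equation}\label{h}
\max\{|\rho-1|,|\log\rho|\}\le\sqrt{2h(\rho)}+h(\rho),\quad \rho\le2+2h(\rho).
\end{equation}

\begin{lm}\label{L3}
$\delta(r_n)\to0$ as $n\to\infty$.
\end{lm}
(Proof)
Let $n\ge1$ and $j\ne i(n)$. Then $T_jr_n=1$ and $T_{i(n)}r_{n+1}=1$. Hence
$$\delta(r_{n+1})=\int|T_j(r_{n+1}-r_n)|\le\int|r_{n+1}-r_n|=\int|\rho_n-1|=\delta(r_n).$$
For $K>0$, put $\bar p:=\min\{p_0,Kq\}$ and $\eta:=1-\int\bar p$.
Then $T_i\bar p\le1$, and
$$\int(1-\rho_k)\bar p=-\int(1-\rho_k)(1-T_{i(k)}\bar p)\ge-\eta.$$
Since $z_n=\sum_{k<n}\{h(\rho_k)+1-\rho_k\}$ and $z_n\bar p\le Ke^{z_n}q=Kr_n$, we obtain
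$$\sum_{k<n}\int h(\rho_k)\bar p\le K+n\eta.$$
Thus $\liminf_k\int h(\rho_k)\bar p\le\eta$.
For $k\ge1$, by Schwarz's inequality,
$$\frac{\delta(r_k)}2=\int(1-\rho_k)^+\le\eta+\int(1-\rho_k)^+\bar p\le\eta+\biggl(2\int h(\rho_k)\bar p\biggr)^{1/2}.$$
Hence $\lim_k\delta(r_k)\le2\eta+2\sqrt{2\eta}$.
Finally, $\eta\to0$ as $K\to\infty$. $\Box$

\medskip
The next lemma replaces the usual entropy bound.

\begin{lm}\label{L4}
For every $\epsilon>0$ there are $L,\delta_0>0$ with the following property.
Let $z(x,y)=s(x)-t(y)$, where $s,t$ are real-valued and measurable.
If $r=e^zq$ satisfies $\int r=1$ and $\delta(r)\le\delta_0$, then
$$\int_{\{|z|>L\}}(r+p_0)\le\epsilon.$$
\end{lm}
(Proof)
Let $\theta,K,L>0$, and put
$$\omega(\theta):=\sup\biggl\{\int_Ap_0\biggm|\int_A1\le\theta\biggr\},\quad
\gamma(K):=e^{-K}+\sup\biggl\{\int_Ap_0\biggm|\int_Aq\le e^{-K}\biggr\}.$$
By absolute continuity, $\omega(\theta)\to0$ as $\theta\to0$ and $\gamma(K)\to0$ as $K\to\infty$.
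Both $\int_{\{z<-K\}}r$ and $\int_{\{z>K\}}q$ are at most $e^{-K}$. Hence
\begin{equation}\label{tail}
\int_{\{z<-K\}}r+\int_{\{z>K\}}p_0\le\gamma(K).
\end{equation}
Let $\psi$ be equal to $0$ on $(-\infty,-2]$, equal to $1$ on $[2,\infty)$, and affine on $[-2,2]$.
Put
$$\phi(\tau):=\int\psi\Bigl(\frac{\tau-s(x')}L\Bigr)\mu_1(dx'),\quad w(x,y):=\phi(s(x))-\phi(t(y)).$$
Then $0\le\phi\le1$, $wz\ge0$ and $|w|\le\min\{1,|z|/(4L)\}$.
By (\ref{tail}),
\begin{align}\label{kappa}
\int|w|(r+p_0)&=\int w(r-p_0)+2\int w^-r+2\int w^+p_0\\
&\le\delta(r)+K/L+2\gamma(K)=:\kappa.\notag
\end{align}

Let $J(x,y)$ be the set of points within distance $L$ of the closed interval with end points $s(x)$ and $t(y)$.
Put $\Gamma(x,y):=\mu_1(s\in J(x,y))$.
Suppose that $|z(x,y)|>L$ and $s(x')\in J(x,y)$.
Then the interval with end points $(s(x)-s(x'))/L$ and $(t(y)-s(x'))/L$ has length greater than $1$ and meets $[-1,1]$.
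So $\psi$ increases by at least $1/4$ on it.
It follows that $|w|\ge\Gamma/4$ on $\{|z|>L\}$, and (\ref{kappa}) gives
\begin{equation}\label{F}
\int_F(r+p_0)\le\frac{4\kappa}\theta,\quad F:=\{|z|>L,\ \Gamma>\theta\}.
\end{equation}

For each $y$ we have
\begin{equation}\label{near}
\mu_1(\{x:\Gamma(x,y)\le\theta\})\le2\theta.
\end{equation}
Indeed, the part of this set where $s(x)\ge t(y)$ is contained in an increasing union of sets $\{t(y)\le s\le s(x_k)\}$ with $\Gamma(x_k,y)\le\theta$.
Each of these has measure at most $\theta$.
The part where $s(x)\le t(y)$ is treated in the same way.

Put $B:=\{y:\mu_1(|s-t(y)|\le L)\le\theta\}$.
By (\ref{near}), the set $(S_1\times B)\setminus F$ has $\mu_1\times\mu_2$-measure at most $3\theta$.
Hence, by (\ref{F}),
$$\mu_2(B)=\int_{S_1\times B}p_0\le\frac{4\kappa}\theta+\omega(3\theta).$$
If $y\notin B$, then $\Gamma(x,y)>\theta$ for all $x$.
Thus $\{|z|>L\}\subset F\cup(S_1\times B)$, and
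$$\int_{\{|z|>L\}}(r+p_0)\le\frac{4\kappa}\theta+2\mu_2(B)+\delta(r)\le\frac{12\kappa}\theta+2\omega(3\theta)+\delta(r).$$
The right hand side is at most $\epsilon$ if we choose first $\theta$, then $K$, and then $L$ and $\delta_0$. $\Box$

\begin{lm}\label{L5}
The sequence $\{r_n\}$ converges in $L^1$ to the density $p$ of a generalized solution, and $p>0$ a.e.\ on $\{p_0>0\}$.
\end{lm}
(Proof)
Fix $\epsilon>0$ and take $L$ from Lemma \ref{L4}.
By Lemma \ref{L3}, for large $n$,
\begin{equation}\label{tight}
\int_{\{|z_n|>L\}}(r_n+p_0)\le\epsilon.
\end{equation}
Choose an integer $M\ge1$ with $\int(e^Lq-M)^+\le\epsilon$.
Then $\int(r_n-M)^+\le2\epsilon$ for large $n$.
Lemma \ref{L2} with $\lambda=M\mu_1$ gives
$$\int|r_n-r_k|\le16M\{\delta(r_n)+\delta(r_k)\}+8\int(r_n-M)^++8M\delta(r_n).$$
Hence $\{r_n\}$ is a Cauchy sequence in $L^1$.
By Lemma \ref{L3}, its limit $p$ is the density of a generalized solution.

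Take a subsequence which converges a.e.
Along it, $z_n\to-\infty$ a.e.\ on $\{p=0,\ p_0>0\}$.
By (\ref{tight}) and Fatou's lemma, $\int_{\{p=0\}}p_0\le\epsilon$, and $\epsilon$ is arbitrary. $\Box$

\section{Proof of main results}

We start with Theorem \ref{T2}, since Theorem \ref{T1} is deduced from it.

\medskip\noindent
(Proof of Theorem \ref{T2})
Take $m,m'\in{\cal E}(q)$, and put $\eta:=\|\mu-m\|$ and $\eta':=\|\mu'-m'\|$.
Then
$$\sum_{i=1}^2\|m_i-m_i'\|\le\sum_{i=1}^2\|\mu_i-\mu_i'\|+2\eta+2\eta',$$
$$\|(m-\lambda\times m_2)^+\|\le\|(\mu-\lambda\times\mu_2)^+\|+(1+M)\eta.$$
Apply Lemma \ref{L2} and the triangle inequality, and let $\eta'\to0$ and $\eta\to D(\mu,q)$.
The coefficient of $\eta$ is $1+32M+8(1+M)\le49M$. $\Box$

\medskip\noindent
(Proof of Theorem \ref{T1})
We move all the problems to $\Omega_1\times\Omega_2$, where they have the same marginals. Put
$$\hat q_n:=q_n(X_{1,n},X_{2,n}),\quad\hat q:=q(X_1,X_2),$$
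and define $\hat p_n,\hat p$ in the same way.
By (A2), $\hat q_n\to\hat q$ a.s.
The measures $\hat p_nP$ and $\hat pP$ belong to $\Pi(P_1,P_2)$, and $D(\hat p_nP,\hat q_n)=0$ by Lemma \ref{L1}.
Hence Theorem \ref{T2} gives, for every integer $M\ge1$,
$$E|\hat p_n-\hat p|\le49M\,D(\hat pP,\hat q_n)+8E(\hat p-M)^+.$$
For (\ref{L1conv}) it is therefore enough to prove that $D(\hat pP,\hat q_n)\to0$.

Fix $\eta>0$. Take $a,b$ from Lemma \ref{L1} and $A_{i,n}$ from (A3), and put
$$Y:=a(X_1)b(X_2),\quad I_n:=I_{A_{1,n}}(X_{1,n})I_{A_{2,n}}(X_{2,n}).$$
Then $Y$ is bounded and $E|Y\hat q-\hat p|<\eta$.
For $\Lambda>0$,
$$|\hat q_n-\hat q|\le|\min\{\hat q_n,\Lambda\}-\min\{\hat q,\Lambda\}|+(\hat q_n-\Lambda)^++(\hat q-\Lambda)^+.$$
Multiply this by $YI_n$, take expectations, and let $n\to\infty$ and then $\Lambda\to\infty$.
The three terms tend to $0$ by bounded convergence, by (A3), and by the integrability of $Y\hat q$, respectively.
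Moreover, $E[(1-I_n)\hat p]\le2\eta$ for large $n$, because $\hat pP\in\Pi(P_1,P_2)$.
Hence
$$\limsup_{n\to\infty}E|YI_n\hat q_n-\hat p|\le3\eta.$$
Since $YI_n$ is the product of a function on $\Omega_1$ and a function on $\Omega_2$, we have $YI_n\hat q_nP\in{\cal E}(\hat q_n)$ for large $n$.
This proves (\ref{L1conv}).
For a bounded continuous $f$, it follows that
$$\int f\,d\mu^{(n)}=E[f(X_{1,n},X_{2,n})\hat p_n]\to E[f(X_1,X_2)\hat p]=\int f\,d\mu.$$

We prove (ii). Suppose that (\ref{L1conv}) holds, and put $v_{i,n}:=u_{i,n}(X_{i,n})-u_i(X_i)$.
Since $\hat p,\hat q>0$ a.s., (\ref{dens}) shows that $v_{1,n}+v_{2,n}\to0$ in $P$-probability.
By Fubini's theorem there are $\omega_n\in\Omega_2$ such that, with $c_n:=-v_{2,n}(\omega_n)$,
$$E\min\{1,|v_{1,n}-c_n|\}\le E\min\{1,|v_{1,n}+v_{2,n}|\}\to0.$$
Then also $v_{2,n}+c_n\to0$ in probability, which gives (\ref{pot}).

Given $\eta>0$, choose $k$ so large that the sets $A_{1,n}:=\{u_{1,n}-c_n\le k\}$ and $A_{2,n}:=\{u_{2,n}+c_n\le k\}$ satisfy $\mu_{i,n}(A_{i,n})\ge1-\eta$ for large $n$.
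By (\ref{dens}), $q_n\le e^{2k}p_n$ a.e.\ on $A_{1,n}\times A_{2,n}$.
Since $\{\hat p_n\}$ is uniformly integrable, (A3) holds. $\Box$

\medskip\noindent
(Proof of Theorem \ref{T3})
We first prove necessity.
Let $\mu$ be a generalized solution.
By Lemma \ref{L1}, $\mu\ll R$, and (B2) holds.
For $a,b$ as in that lemma, $\mu_1(a=0)<\eta$ and $\mu_2(b=0)<\eta$.
Thus (B1) holds with $A_1=\{a\ge\epsilon\}$ and $A_2=\{b\ge\epsilon\}$ for a small $\epsilon>0$.
If $\mu$ is a solution, then (B2)' follows from (\ref{dens}).

Suppose now that (B1) and (B2) hold.
Take the sets in (B1) for $\eta=2^{-l}$, and let $A_{i,k}$ be their intersection over $l\ge k$.
Then $A_{i,k}$ increases to a set of full measure, and $R_k:=R(A_{1,k}\times A_{2,k})<\infty$.
Put $A_{i,0}:=\emptyset$.
Define $a_i:=2^{-k}/(1+R_k)$ on $A_{i,k}\setminus A_{i,k-1}$, and $a_i:=1$ outside $\bigcup_kA_{i,k}$.
Then $0<\int a_1a_2\,dR\le1$.
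Since ${\cal E}(a_1a_2q)={\cal E}(q)$, we may replace $q$ by a multiple of $a_1a_2q$ and assume that $R$ is a probability measure.

Lemma \ref{L5} now gives a generalized solution $\mu=p\,\mu_1\times\mu_2$.
The sequence $\{r_n\}$ does not depend on $p_0$.
Hence the same lemma shows that $\pi\ll\mu$ for every $\pi$ as in (B2).

We prove (\ref{block}).
Pass to a subsequence along which $r_n\to p$ a.e., and let $C$ be the set where $z_n$ in (\ref{zn}) has a finite limit.
Then $p=0$ a.e.\ outside $C$.
Write $x\sim x'$ if $s_n(x)-s_n(x')$ has a finite limit.
This is an equivalence relation with measurable classes.
Let $A_1,A_2,\dots$ be the classes of positive $\mu_1$-measure.
Choose $x_k\in A_k$, and put
$$B_k:=\{y:t_n(y)-s_n(x_k)\hbox{ has a finite limit}\}.$$
The sets $B_k$ are measurable and disjoint, and $A_k\times B_k\subset C$.
Each section $C^y$ is empty or is one equivalence class.
For a.e.\ $y$ it has positive measure, since $T_2p=1$.
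Hence $C=\bigcup_kA_k\times B_k$ up to a null set.
Define
$$a:=\lim_ne^{s_n-s_n(x_k)}\ \hbox{ on }A_k,\qquad b:=\lim_ne^{s_n(x_k)-t_n}\ \hbox{ on }B_k,$$
and $a:=1$, $b:=1$ elsewhere.
Then $r_n\to abq$ on $A_k\times B_k$, and (\ref{block}) follows.

If (B2)' holds, then $R\ll\mu$, so that $R(C^c)=0$.
Thus $\mu=abR\in{\cal E}(q)$, and $(\nu_1,\nu_2)=(a\mu_1,b\mu_2)$ solves (\ref{SE}).
If $q>0$ a.e., then (B2)' holds with $\pi=\mu_1\times\mu_2$. $\Box$

\medskip\noindent
(Proof of Theorem \ref{T4})
We use the notation of section 3.2.
If (B2) holds, then Lemma \ref{L5} gives the convergence in (i).
Conversely, suppose that $r_n\to p$ in $L^1$.
Since $T_{i(n)}r_{n+1}=1$, we have $T_1p=T_2p=1$.
Also $p=0$ a.e.\ on $\{q=0\}$, and (B2) follows.

We prove (ii). Put
$$H_k:=\int h(\rho_k),\quad V_n:=\sum_{k<n}H_k,\quad V:=\lim_{n\to\infty}V_n.$$
For any $\pi=p_0\,\mu_1\times\mu_2\in\Pi(\mu_1,\mu_2)$ with $H(\pi|R)<\infty$,
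\begin{equation}\label{dual}
V_n=\int z_np_0=H(\pi|R)-H(\pi\,|\,r_n\,\mu_1\times\mu_2)\le H(\pi|R).
\end{equation}
Hence $V\le\inf_{\pi\in\Pi(\mu_1,\mu_2)}H(\pi|R)<\infty$.
It is enough to show that
\begin{equation}\label{goal}
H(\mu|R)\le V.
\end{equation}
Indeed, $\mu$ is then a minimizer, and (\ref{dual}) with $\pi=\mu$ gives the convergence.

Define functions on $S_i$ by
$$Z_i:=\sum_{k:\,i(k)=i}h(\rho_k),\quad f_{i,n}:=-\sum_{k<n:\,i(k)=i}\log\rho_k,\quad g_{i,n}:=f_{i,n}I_{\{Z_i\le n\}}.$$
Then $Z_i$ is integrable, $z_n=f_{1,n}+f_{2,n}$ and $\int z_n=V_n$.
By (\ref{h}) and Schwarz's inequality, $|f_{i,n}|\le\sqrt{2nZ_i}+Z_i$. Hence
\begin{equation}\label{g}
|g_{i,n}|\le3\min\{\sqrt{nZ_i},n\},\quad|f_{i,n}-g_{i,n}|\le3Z_iI_{\{Z_i>n\}}.
\end{equation}
Since $\sum_nH_n<\infty$, there is a subsequence along which $nH_n\to0$ and $r_n\to p$ a.e.
All limits below are taken along it.

For $n\ge1$, $T_ir_n$ is either $\rho_n$ or $1$, and so $\int h(T_ir_n)\le H_n$.
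By (\ref{h}) and (\ref{g}),
$$\int|g_{i,n}|\,|T_ir_n-1|\le3\biggl(2nH_n\int Z_i\biggr)^{1/2}+3nH_n\to0.$$
By (\ref{g}) we also have $\int|f_{i,n}-g_{i,n}|\to0$.
Therefore $\int(g_{1,n}+g_{2,n})r_n\to V$.

Put $G_n:=\{Z_1\le n\}\times\{Z_2\le n\}$.
Again by (\ref{h}) and (\ref{g}),
$$\int_{G_n^c}|g_{1,n}+g_{2,n}|r_n\le6n\sum_{i=1}^2\int_{\{Z_i>n\}}T_ir_n\le12n\sum_{i=1}^2\{\mu_i(Z_i>n)+H_n\}\to0.$$
On $G_n$ we have $g_{1,n}+g_{2,n}=z_n$, and so $\int_{G_n}z_nr_n\to V$.
Finally, $z_nr_n=z_ne^{z_n}q\ge-q$, and $I_{G_n}z_nr_n\to p\log(p/q)$ a.e.\ on $\{q>0\}$.
Fatou's lemma gives (\ref{goal}). $\Box$

\medskip\noindent
(Proof of Corollary \ref{C1})
By Prohorov's theorem, for every $\eta>0$ there are compact sets $A_i$ with $\mu_i(A_i)\ge1-\eta$ and $\mu_{i,n}(A_i)\ge1-\eta$ for all $n$.
On $A_1\times A_2$, the kernel $q$ and the kernels $q_n$ with large $n$ are uniformly bounded.
Hence (B1) and (A3) hold.
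A convergent sequence together with its limit is compact, so (A2) holds at each continuity point of $q$.
Now apply Theorem \ref{T3}, Remark \ref{R1} and Theorem \ref{T1}. $\Box$

\medskip\noindent
(Proof of Corollary \ref{C2})
The solutions exist by Theorem \ref{T3}, since $q$ is positive and is bounded on compact sets.
By (\ref{dens}), the density of $\mu$ can be taken to be
$$p(x,y)=\frac{q(x,y)e^{-u_1(x)}}{\int q(x',y)e^{-u_1(x')}\mu_1(dx')}.$$
The denominator is finite for some $y$, and hence for all $y$ by the Lipschitz condition.
Let $y_1,\dots,y_N$ be the centers of the balls.
If $d(y,y_k)\le1/L$, then $p(x,y)\le e^2p(x,y_k)$.
Thus $\Phi:=8\sum_kp(\cdot,y_k)$ satisfies
\begin{equation}\label{Phi}
\int\Phi\,d\mu_1=8N,\quad\int(p(x,y)-\Phi(x))^+\mu_1(dx)\mu_2(dy)\le\mu_2(K^c).
\end{equation}
Theorem \ref{T2} with $\lambda=\Phi\mu_1$ and $M=8N$ gives (\ref{lipTV}).

For (\ref{lipW}), let $(X_i,X_i')$ be any coupling of $\mu_i$ and $\mu_i'$ on a probability space $(\Omega_i,P_i)$.
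Put $\Delta_i:=\min\{1,Ld(X_i,X_i')\}$ and $w:=E[\Delta_1+\Delta_2]$.
Let $\hat p,\hat q$ be $p,q$ evaluated at $(X_1,X_2)$.
Let $\hat p',\hat q'$ be the density of $\mu'$ and $q$ evaluated at $(X_1',X_2')$.
The function
$$\tilde p:=\hat p\,(\hat q'/\hat q)\,I_{\{\Delta_1<1\}}I_{\{\Delta_2<1\}}$$
is the density of an element of ${\cal E}(\hat q')$.
Since $|e^\xi-1|\le4|\xi|$ for $|\xi|\le2$, we have $|\tilde p-\hat p|\le4(\Delta_1+\Delta_2)\hat p$.
Hence $D(\hat pP,\hat q')\le4w$.
Theorem \ref{T2} with $\lambda=\Phi(X_1)P_1$ and (\ref{Phi}) give
$$E|\hat p-\hat p'|\le1568Nw+8\mu_2(K^c).$$
Let $\mu''$ be the law of $(X_1',X_2')$ under $\hat pP$.
Then $W(\mu,\mu'')\le w$ and
$$W(\mu'',\mu')\le\frac12\|\mu''-\mu'\|\le\frac12E|\hat p-\hat p'|.$$
Adding these bounds and taking the infimum over the couplings, we obtain (\ref{lipW}). $\Box$

\end{document}
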